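\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}

\newcommand{\cv}{\operatorname{cv}}
\newcommand{\eps}{\varepsilon}

\title{Double covers and the complexity of virtual 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vesnin, Turaev and Fominykh proved that a special polyhedron with two $2$-components, neither of which has a short boundary curve, realizes the complexity of its virtual $3$-manifold. Their proof combines the $\eps$-invariant with a computation of the Turaev--Viro invariant of order $7$. We give a shorter proof that uses only the $\eps$-invariant, evaluated on the polyhedron and on one of its double covers. No quantum $6j$-symbols are needed. The method also determines the complexity for all the remaining special polyhedra with two $2$-components.

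\textbf{Key words:} virtual manifolds, special polyhedra, complexity, $\eps$-invariant, double covers.
\end{abstract}

\maketitle

\section{Introduction}

Virtual $3$-manifolds, due to S.V.~Matveev~\cite{Mat2009}, are special polyhedra considered up to the moves $T^{\pm1}$, whether or not they are spines of genuine $3$-manifolds. A.Yu.~Vesnin, V.G.~Turaev and E.A.~Fominykh~\cite{VTF16} defined the complexity of a virtual manifold as the least number of true vertices of a polyhedron presenting it.

As in the classical theory~\cite{MatBook}, the difficulty lies in proving that a given polyhedron is minimal. Spines with one $2$-component were treated in~\cite{FMP}. The $\eps$-invariant~\cite{MS,MOS} was applied to spines of the Paoluzzi--Zimmermann manifolds in~\cite{FV11}, and to poor spines in~\cite{VTF15,FS21}. The main theorem of~\cite{VTF16} asserts the minimality of every special polyhedron with two $2$-components and no short boundary curve. It yields the complexity of a large class of hyperbolic $3$-manifolds with totally geodesic boundary. The only earlier proof we know is the original one, which has two stages. First, the $\eps$-invariant shows that a nonminimal polyhedron has a boundary curve meeting exactly three true vertices. Second, the possibility that this curve visits a vertex twice is excluded by listing the admissible colorings for the Turaev--Viro invariant~\cite{TV} of order $7$ and evaluating their quantum $6j$-symbols.

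In this paper we keep the first stage, in a condensed form, and replace the second by the following observation. The $\eps$-invariant of a double cover shows that each lift of the curve also meets exactly three true vertices. But if the curve visits a vertex twice, then in a suitable double cover its lifts meet at least four. Thus a single invariant suffices, and the only arithmetic involved is the relation $\eps^2=\eps+1$. Double covers were used to prove minimality by W.~Jaco, J.H.~Rubinstein and S.~Tillmann~\cite{JRT}, in a different way: their argument rests on knowing the complexity of the cover.

Section~\ref{sec2} collects the facts we need about special polyhedra, their covers and the $\eps$-invariant. In Section~\ref{sec3} we recall the definition of complexity and state the main result of~\cite{VTF16} as Theorem~\ref{thm:main}. Its new proof is given in Section~\ref{sec4}. Section~\ref{sec5}, which is not needed for that proof, applies the same method to polyhedra with a short boundary curve and settles a case not covered in~\cite{VTF16}.

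\section{Virtual 3-manifolds}
\label{sec2}

Our terminology is that of \cite[Ch.~1]{MatBook}. In a \emph{simple} polyhedron, which is compact by definition, every link is a circle, a theta-graph, or the complete graph $K_4$. Points of the last kind are \emph{true vertices}, and $V(R)$ denotes their number in a simple polyhedron $R$. We call $R$ \emph{special} if its true vertices, its triple lines (\emph{edges}) and the components of its nonsingular part (\emph{$2$-components}) form a cell decomposition. The $1$-skeleton is then a $4$-regular graph, the \emph{singular graph}, which is connected whenever $R$ is. The attaching curve of a $2$-component $\xi$ is its \emph{boundary curve} $\partial\xi$. It is \emph{short} if it meets exactly three true vertices and visits each of them once.

Three sheets, or \emph{wings}, of a special polyhedron meet along each edge. The \emph{type} of the edge is the unordered list of the three $2$-components containing them. At a true vertex there are four edge-ends and six wings, one for each pair of edge-ends. They correspond to the vertices and edges of the link $K_4$.

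A simple subpolyhedron of a special polyhedron $R$ is the closure of a union of $2$-components. Inspection of the links shows that
\begin{equation}\label{eq:simple}
\text{\emph{such a closure is simple if and only if no edge has exactly one wing in it.}}
\end{equation}
Following \cite{VTF15}, we call $R$ \emph{poor} if its only simple subpolyhedra are $\emptyset$ and $R$. For instance, a polyhedron with one $2$-component is poor.

The move $T$ is dual to the $2$--$3$ Pachner move. It cuts out a regular neighborhood of an edge with distinct endpoints and inserts, along the same boundary graph, a fragment with three true vertices surrounding a new triangular $2$-component. Both fragments are contractible. Hence the moves $T^{\pm1}$ preserve the homotopy type.

\begin{definition}[\cite{Mat2009}]
Special polyhedra related by a chain of moves $T^{\pm1}$ are called equivalent. The class $[R]$ of all polyhedra equivalent to $R$ is a virtual $3$-manifold.
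\end{definition}

A double cover of a special polyhedron is special. Over each $2$-component lie two $2$-components, its \emph{lifts}, which are interchanged by the deck involution.

\begin{lemma}\label{lem:lift}
If $R$ and $R'$ are equivalent, then every connected double cover of $R$ is equivalent to a connected double cover of $R'$.
\end{lemma}

\begin{proof}
It suffices to consider one move. The fragment it removes is contractible, so its preimage consists of two disjoint copies of it. Performing the move in both copies gives a double cover of $R'$, which is again connected.
\end{proof}

\begin{lemma}\label{lem:mixed}
Let $\xi_1\ne\xi_2$ be $2$-components of a connected special polyhedron such that every edge has at least two wings in $\xi_1\cup\xi_2$. Then some edge has wings in both $\xi_1$ and $\xi_2$.
\end{lemma}

\begin{proof}
Otherwise, label each edge by the unique $i$ for which it has a wing in $\xi_i$. At a true vertex, the wings lying in $\xi_1\cup\xi_2$ form a subgraph of $K_4$ with all four degrees at least $2$. This subgraph is connected, so the four edge-ends have the same label. Hence the label is constant on the singular graph. This is absurd, since both labels occur.
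\end{proof}

The only substantial result that we quote is the invariance of the \emph{$\eps$-invariant}. Put $\eps=(1+\sqrt5)/2$, so that $\eps^2=\eps+1$.

\begin{theorem}[{\cite{MS,MOS}, \cite[\S 8.1.3]{MatBook}}]\label{thm:eps}
For a special polyhedron $R$, the sum
$$
t(R)=\sum_{Q}(-\eps)^{-V(Q)}\,\eps^{\chi(Q)}
$$
over all simple subpolyhedra $Q\subset R$, including $\emptyset$ and $R$, is unchanged by the moves $T^{\pm1}$.
\end{theorem}

The proof of this theorem is local and does not require $R$ to be a spine; see also \cite[Theorem~4]{Mat2009}. We will use it in the following form. Let $R$ be equivalent to a poor polyhedron $R'$. Cancel the term of $\emptyset$ in the equality $t(R)=t(R')$ and divide by the term of $R$. Since $\chi(R)=\chi(R')$, this gives
\begin{equation}\label{eq:key}
\sum_{Q\neq\emptyset}(-\eps)^{k(Q)}\,\eps^{\chi(Q)-\chi(R)}=(-\eps)^{V(R)-V(R')},
\end{equation}
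where $k(Q)=V(R)-V(Q)$ is the number of true vertices of $R$ met by the boundary curves of the $2$-components omitted from $Q$.

\section{Complexity of virtual 3-manifolds}
\label{sec3}

\begin{definition}[\cite{VTF16}]
The complexity $\cv[P]$ is the minimum of $V(R)$ over all $R\in[P]$.
\end{definition}

\begin{lemma}\label{lem:reduction}
Let $P$ be a special polyhedron with $n$ true vertices and two $2$-components. Then $\cv[P]=n-1$ if $P$ is equivalent to a polyhedron with one $2$-component, and $\cv[P]=n$ otherwise.
\end{lemma}

\begin{proof}
A polyhedron $R\in[P]$ with $d\geq1$ two-dimensional cells satisfies $d-V(R)=\chi(R)=\chi(P)=2-n$. Hence $V(R)=n-2+d$.
\end{proof}

The following is the main theorem of Vesnin, Turaev and Fominykh.

\begin{theorem}[{\cite[Theorem 6]{VTF16}}]\label{thm:main}
If a special polyhedron $P$ has $n\geq2$ true vertices and exactly two $2$-components, and neither boundary curve is short, then $\cv[P]=n$.
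\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec4}

Let $P$ have $n\geq2$ true vertices and two $2$-components, and assume that $\cv[P]<n$. We will show that one of the boundary curves is short. By Lemma~\ref{lem:reduction}, $P$ is equivalent to a polyhedron $P'$ with $n-1$ true vertices and one $2$-component. In particular, $P$ is connected.

Parts (a) and (b) of the next lemma, and the idea of deriving them from the $\eps$-invariant, come from \cite[Lemmas 4.1--4.3]{VTF16}; see also~\cite{FV11}.

\begin{lemma}\label{lem:base}
The $2$-components of $P$ can be named $\alpha$ and $\beta$ so that:
\begin{itemize}
\item[(a)] every edge has type $(\alpha,\alpha,\alpha)$ or $(\alpha,\alpha,\beta)$;
\item[(b)] $\partial\beta$ meets exactly three true vertices;
\item[(c)] at some true vertex exactly one wing lies in $\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:mixed}, we can choose the names so that some edge has type $(\alpha,\alpha,\beta)$. Then the closure of $\beta$ is not simple. Apply \eqref{eq:key} to $P$ and $P'$. The right side is $-\eps$ and the term of $P$ is $1$. So the closure $Q$ of $\alpha$ must be simple, and its term is $-\eps-1=-\eps^2$.

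Let $k=k(Q)$ be the number of true vertices met by $\partial\beta$, and let $P\setminus Q$ consist of $\beta$, $e$ edges and $v$ true vertices. Then $(-\eps)^k\eps^{e-v-1}=-\eps^2$, that is,
$$
k \text{ is odd}\qquad\text{and}\qquad k+e-v=3.
$$
All edges incident to the $v$ omitted vertices are omitted, so $e\geq2v$. Hence $k$ is $1$ or $3$. If $k=1$, then $e\geq2$ and the omitted edges are loops at the only vertex of $\partial\beta$. Two such loops exhaust the singular graph, contrary to $n\geq2$. Thus $k=3$ and $e=v=0$. This proves (b), and (a) follows from \eqref{eq:simple}.

If (c) fails, then by (a) the curve $\partial\beta$ uses all four edge-ends at each vertex it meets, and so it traverses every edge of $P$. Then $\partial\alpha$ traverses every edge exactly twice, so $H_2(P;\mathbb Z_2)\neq0$. But $H_2(P';\mathbb Z_2)=0$, because the only boundary curve of $P'$ traverses every edge three times. This contradiction proves (c).
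\end{proof}

We now pass to double covers. The only $2$-component of $P'$ will also be denoted by $\alpha$. We write $\alpha_1,\alpha_2$ and $\beta_1,\beta_2$ for the lifts of $\alpha$ and $\beta$, and $\sigma$ for the deck involution.

\begin{lemma}\label{lem:sub}
In a connected double cover of $P$ or $P'$, every nonempty simple subpolyhedron $F$ contains both $\alpha_1$ and $\alpha_2$.
\end{lemma}

\begin{proof}
Every edge has at least two wings in $\alpha_1\cup\alpha_2$, so by \eqref{eq:simple} $F$ contains at least one of these lifts. Suppose it contains $\alpha_1$ but not $\alpha_2$. Then no edge has type $(\alpha_1,\alpha_2,\alpha_2)$. Applying $\sigma$, we see that no edge has type $(\alpha_1,\alpha_1,\alpha_2)$ either. Thus
\begin{equation}\label{eq:pure}
\text{\emph{if all three wings of an edge lie over $\alpha$, they lie in the same lift.}}
\end{equation}
By Lemma~\ref{lem:mixed}, some edge has wings in both $\alpha_1$ and $\alpha_2$. For a cover of $P'$ this already contradicts \eqref{eq:pure}. For a cover of $P$, this edge and its image under $\sigma$ have the types $(\alpha_1,\alpha_2,\beta_1)$ and $(\alpha_1,\alpha_2,\beta_2)$ in some order. So $F$ contains $\beta_1$ and $\beta_2$.

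Take a true vertex with exactly one wing over $\beta$, as provided by Lemma~\ref{lem:base}(c). The two edge-ends not on this wing share a wing, and together they carry all five wings over $\alpha$. By \eqref{eq:pure}, these five wings lie in the same lift, and after applying $\sigma$ we may assume that it is $\alpha_2$. Each of the other two edge-ends then belongs to an edge of type $(\alpha_2,\alpha_2,\beta_j)$. Such an edge has exactly one wing in $F$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:three}
In every connected double cover $\widetilde P$ of $P$, the curve $\partial\beta_1$ meets exactly three true vertices.
\end{lemma}

\begin{proof}
Let $\partial\beta_1$, and hence also $\partial\beta_2$, meet $m$ true vertices. Together these curves meet six, by Lemma~\ref{lem:base}(b). By Lemmas~\ref{lem:lift} and~\ref{lem:sub}, $\widetilde P$ is equivalent to a poor double cover of $P'$, which has two true vertices fewer. By Lemmas~\ref{lem:base}(a) and~\ref{lem:sub}, the nonempty simple subpolyhedra of $\widetilde P$ are
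$$
\widetilde P,\qquad \widetilde P\setminus\beta_1,\qquad \widetilde P\setminus\beta_2,\qquad \widetilde P\setminus(\beta_1\cup\beta_2).
$$
So \eqref{eq:key} reads
$$
1+2(-\eps)^{m}\eps^{-1}+(-\eps)^6\eps^{-2}=\eps^2 .
$$
Since $1+\eps^4=3\eps^2$, we get $(-\eps)^m=-\eps^3$, that is, $m=3$.
\end{proof}

Suppose now that $\partial\beta$ is not short. By Lemma~\ref{lem:base}(b) it visits some true vertex $x$ twice, and so it splits into two loops $\gamma_1,\gamma_2$ based at $x$. Choose an edge in each loop. By Lemma~\ref{lem:base}(a), these two edges are distinct, and each is traversed once by $\partial\beta$ and twice by $\partial\alpha$. Hence the $\mathbb Z_2$-cochain that equals $1$ on exactly these two edges is a cocycle. Its value on $\gamma_1$ is $1$. It therefore defines a connected double cover of $P$ in which each lift of $\gamma_1$ joins the two preimages of $x$.

In this cover $\partial\beta_1$ meets both preimages of $x$, as well as a preimage of each of the other two vertices of $\partial\beta$. It thus meets at least four true vertices, contrary to Lemma~\ref{lem:three}. So $\partial\beta$ is short, and Theorem~\ref{thm:main} is proved. \qed

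\section{Short boundary curves}
\label{sec5}

Along a boundary curve $\partial\xi$, the two other sheets of the polyhedron form an immersed band. The \emph{normal bundle} of $\partial\xi$ is trivial if this band is an annulus, and nontrivial if it is a M\"obius strip. The triangle removed by a move $T^{-1}$ has a short boundary curve with trivial normal bundle, and every such $2$-component can be removed by this move. All other $2$-components survive the moves $T^{\pm1}$ and keep their normal bundles, because the two fragments lie in a $3$-ball with the same boundary graph.

For polyhedra with two $2$-components and a short boundary curve, \cite[Lemma~3.3]{VTF16} gives the complexity when the short curve has trivial normal bundle, and when both normal bundles are nontrivial. A branched cover handles the remaining case too.

\begin{theorem}\label{thm:all}
Let $P$ be a special polyhedron with $n\geq2$ true vertices and two $2$-components. If $P$ admits a move $T^{-1}$, then $\cv[P]=n-1$. Otherwise $\cv[P]=n$.
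\end{theorem}

\begin{proof}
The first claim follows from Lemma~\ref{lem:reduction}. For the second, let $\cv[P]<n$ and keep the notation of Section~\ref{sec4}. We know that $\partial\beta$ is short, and we must show that its normal bundle is trivial. Suppose it is not.

The $\mathbb Z_2$-cochain supported on a single edge of $\partial\beta$ takes the value $0$ on $\partial\alpha$ and $1$ on $\partial\beta$. It defines a connected double cover $\widetilde P\to P$ branched at one point of $\beta$. The polyhedron $\widetilde P$ is special, with $2$-components $\alpha_1$, $\alpha_2$ and $\widetilde\beta$.

Follow a chain of moves from $P$ to $P'$. The $2$-component containing the branch point always has nontrivial normal bundle, so it is never the triangle being removed. Before each move we can therefore slide the branch point out of the fragment, and then lift the move as in Lemma~\ref{lem:lift}. Hence $\widetilde P$ is equivalent to a double cover of $P'$ branched at one point of its $2$-component. This cover has a single $2$-component, so it is poor.

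The proof of Lemma~\ref{lem:sub} applies to $\widetilde P$ with $\beta_1=\beta_2=\widetilde\beta$. It shows that the nonempty simple subpolyhedra are $\widetilde P$ and $\widetilde P\setminus\widetilde\beta$. Since $\partial\widetilde\beta$ meets six true vertices, \eqref{eq:key} gives $1+\eps^5=\eps^2$, which is false.
\end{proof}

\end{document}
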